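\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb{F}}

\title{Lower bounds for strong $3$-query LDCs by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em $3$-query locally decodable code} (LDC) lets one recover any bit of a $k$-bit message by reading three bits of its $n$-bit encoding, even after a constant fraction of the encoding has been corrupted. Bhattacharyya, Chandran and Ghoshal proved combinatorially that {\em strong} $3$-query LDCs have $n=\Omega(k^2/\log k)$, by growing rainbow trees in an auxiliary graph on pairs of coordinates.

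In this note, we derive their theorem from one count, based on the fact that a subset of $[n]$ can double in size at most $\log n$ times. The proof takes half a page, uses no outside result, and does not need their hypothesis on intersections of decoding triples. We also give a second short proof, by minimizing a potential over subspaces, which removes the logarithm and so recovers Woodruff's bound $n=\Omega(k^2)$ for these codes.
\end{abstract}

\section{Introduction}

An encoding of $k$ bits by $n$ bits is a {\em $q$-query locally decodable code (LDC)} if each message bit can be recovered with good probability from $q$ randomly chosen positions of a partly corrupted codeword. The notion was formalized by Katz and Trevisan \cite{KT00}. For two queries, the optimal length is exponential in $k$ \cite{GKST06,KdW04}. For three queries, Yekhanin \cite{Yek08} and Efremenko \cite{Efr12} found codes of subexponential length, and the optimal length is unknown.

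Turning to lower bounds for three queries, the bound $\Omega(k^{3/2})$ of \cite{KT00} was raised to $\Omega(k^2/\log^2k)$ by Kerenidis and de Wolf \cite{KdW04} and to $\Omega(k^2/\log k)$ by Woodruff \cite{Woo07}, both using quantum arguments. For linear codes, Woodruff obtained $\Omega(k^2/\log\log k)$ \cite{Woo07} and then $\Omega(k^2)$ \cite{Woo12} by elementary means. Alrabiah, Guruswami, Kothari and Manohar \cite{AGKM23} reached $\Omega(k^3/\log^6k)$ using Kikuchi matrices. Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov \cite{HKM24} gave a combinatorial near-cubic bound for linear codes, by cleaning the decoding hypergraph and finding a suitably colored closed walk in a Kikuchi graph.

Our concern is the simplicity of the proof, and none of the bounds below is a new record. We study the following class of codes, introduced by Bhattacharyya, Chandran and Ghoshal \cite{BCG20}.

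\begin{definition}\label{def:strong}
Let $\delta\in(0,1)$. A map $\mathcal C:\{\pm1\}^k\to\{\pm1\}^n$ is a {\em $(3,\delta)$-strong LDC} if there are families $M_1,\dots,M_k$, each consisting of at least $\delta n$ pairwise disjoint $3$-subsets of $[n]$, such that
\[
\mathcal C(x)_u\,\mathcal C(x)_v\,\mathcal C(x)_w=x_i
\qquad\text{for all } x\in\{\pm1\}^k,\ i\in[k],\ \{u,v,w\}\in M_i .
\]
\end{definition}

The definition in \cite{BCG20} also requires that two triples share at most one element. We never use this, so the following statement contains their main theorem. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Every $(3,\delta)$-strong LDC satisfies $n\log n\ge\delta^2k^2$. In particular, $n=\Omega_\delta(k^2/\log k)$.
\end{theorem}

A slightly longer argument, which is not needed for Theorem~\ref{thm:main}, removes the logarithm.

\begin{theorem}\label{thm:nolog}
Every $(3,\delta)$-strong LDC satisfies $n\ge\delta^4k^2/1600$.
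\end{theorem}

\subsection{Proof Overview}

We attach a vector $a_u\in\F_2^k$ to each coordinate $u$, so that each triple of $M_i$ sums to the standard basis vector $e_i$. We then group the coordinates into classes according to the value of $a_u$ modulo a subspace $W$, and let $W$ grow.

It helps to look at two queries first, where $M_i$ consists of pairs. Start from $W=0$ and add $e_1,\dots,e_k$ in turn. The two members of a pair in $M_i$ lie in different classes just before $e_i$ is added, and in the same class just after. So one of them sees its class at least double. This happens to a coordinate at most $\log n$ times, and hence there are at most $n\log n$ pairs in all.

A triple behaves in the same way once one of its vectors lies in $W$. So for three queries we just change the starting point: $W$ is initially spanned by the vectors of the $\lceil\delta k\rceil$ most used coordinates. These meet $\Omega(\delta^2k^2)$ triples, and Theorem~\ref{thm:main} follows. For Theorem~\ref{thm:nolog}, we also absorb a class into $W$ whenever it becomes large. This brings more triples into play, and a potential function balances the two ways of enlarging $W$.

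\paragraph*{Relation to earlier proofs.}
The closest earlier arguments are Woodruff's for linear codes \cite{Woo07,Woo12}, and the idea of projecting some coordinates to zero is his. It also appears in \cite{DK11,IS18}. The doubling count is the familiar union-by-size argument. It underlies the $2$-query bounds of \cite{GKST06,DS07}, and merging one matching at a time is explicit in \cite[Lemma~2.9]{BCG26}. Section~\ref{sec:main} fuses these two known ideas into a single count. As a result, no random projection has to be analyzed, no $2$-query code has to be extracted, and no isoperimetric inequality is invoked. The signature graph, even subgraphs and rainbow trees of \cite{BCG20} also disappear.

In Section~\ref{sec:nolog}, the idea of projecting repeatedly comes from \cite{Woo12}, and growing a set of known coordinates under a minimum degree condition resembles \cite{BGT17}. The potential function, which replaces the repeated projections by one extremal choice, is new as far as we know.

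\section{Preliminaries}

Fix a $(3,\delta)$-strong LDC. We call the elements of $[n]$ {\em vertices}, and say that the triples in $M_i$ have {\em color} $i$. The {\em degree} of a vertex is the number of triples containing it. A vertex lies in at most one triple of each color, and the average degree is at least $3\delta k$.

\begin{claim}\label{cl:vectors}
There are $a_1,\dots,a_n\in\F_2^k$ such that $a_u+a_v+a_w=e_i$ whenever $\{u,v,w\}\in M_i$.
\end{claim}

\begin{proof}
Let $x^{(j)}$ be the message whose only $-1$ is in position $j$, and define $a_u$ by $\mathcal C(x^{(j)})_u=(-1)^{a_u(j)}$. For $\{u,v,w\}\in M_i$ we get $(-1)^{a_u(j)+a_v(j)+a_w(j)}=x^{(j)}_i$, which is $-1$ exactly when $j=i$.
\end{proof}

In particular, these vectors span $\F_2^k$, so $k\le n$.

\paragraph*{Classes.}
For a subspace $W\subseteq\F_2^k$, put vertices $u$ and $v$ in the same {\em class} if $a_u+a_v\in W$. Let $c_W(u)$ be the size of the class of $u$. Enlarging $W$ can only merge classes.

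\begin{claim}\label{cl:double}
Suppose that $e_i\notin W$, and let $W'=W+\langle e_i\rangle$. Let $\{u,v,w\}\in M_i$ with $a_w\in W$ and $c_W(u)\le c_W(v)$. Then $c_{W'}(u)\ge2c_W(u)$, and $a_u,a_v$ do not both lie in $W$.
\end{claim}

\begin{proof}
The sum $a_u+a_v=e_i+a_w$ lies in $W'$ but not in $W$. This gives the second assertion. It also shows that the classes of $u$ and $v$ are distinct for $W$ and merged for $W'$, which gives the first.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $d=\delta k$. We may assume $d\ge1$, since $n\ge3$. Let $S$ consist of the $t=\lceil d\rceil$ vertices of largest degree, so that the degrees in $S$ sum to at least $3dt$. Define
\[
W_i=\operatorname{span}\bigl(\{a_w:w\in S\}\cup\{e_1,\dots,e_i\}\bigr),\qquad 0\le i\le k .
\]
We bound the same degree sum from above, one color at a time.

The dimension rises from at most $t$ to $k$ along this chain. So at most $t$ colors $i$ have $e_i\in W_{i-1}$, and together they contribute at most $t^2$.

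For any other color $i$, Claim~\ref{cl:double} shows that each triple of $M_i$ meeting $S$ contributes at most $2$, and contains a vertex whose class at least doubles from $W_{i-1}$ to $W_i$. Different triples of $M_i$ give different vertices, and the class of a vertex can double at most $\log n$ times along the chain. So these colors together contribute at most $2n\log n$.

Since $d\le t\le2d$, we conclude that
\[
2n\log n\ \ge\ 3dt-t^2\ =\ 2d^2+(t-d)(2d-t)\ \ge\ 2\delta^2k^2 .
\]
Finally, for $k\ge2$, either $n\ge k^2$ or $\log n\le2\log k$. In both cases $n\ge\delta^2k^2/(2\log k)$. \qed

\section{Proof of Theorem \ref{thm:nolog}}\label{sec:nolog}

As long as some vertex has degree less than $\delta k$, delete it along with its triples. This removes fewer than $\delta kn$ triples, so it leaves a nonempty set $V$ of $m\le n$ vertices, each of degree at least $\delta k$. From now on, classes and triples are taken inside $V$. The proof of Claim~\ref{cl:double} is unaffected.

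Let $Z_W=\{u\in V:a_u\in W\}$. Among the subspaces with $Z_W\ne\emptyset$, choose $W$ to minimize
\[
\Phi(W)=\dim W+\frac{2m}{|Z_W|}+\frac{16}{\delta\sqrt m}\sum_{u\in V}\frac1{\sqrt{c_W(u)}},
\]
and write $Z=Z_W$ and $z=|Z|$. Comparing with the span of the vectors of any $\lceil\sqrt m\rceil$ vertices of $V$ gives
\begin{equation}\label{eq:dim}
\dim W\le\Phi(W)\le2\sqrt m+2\sqrt m+16\sqrt m/\delta\le20\sqrt n/\delta .
\end{equation}
Adding a new vector to $W$ raises the first term of $\Phi$ by $1$, and raises neither the second term nor any summand of the third. By minimality, it cannot lower the second or the third term by more than $1$. We use this twice.

\begin{claim}\label{cl:small}
Every $u\in V\setminus Z$ has $c_W(u)\le z^2/m$.
\end{claim}

\begin{proof}
Let $s=c_W(u)$. Adding $a_u$ to $W$ moves the class of $u$ into $Z$, so $\frac{2m}z-\frac{2m}{z+s}\le1$. Thus $2ms\le z^2+zs\le z^2+ms$.
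\end{proof}

\begin{claim}\label{cl:few}
If $e_i\notin W$, then the triples of color $i$ cover at most $\delta z/2$ vertices of $Z$.
\end{claim}

\begin{proof}
Suppose that $y$ triples of color $i$ meet $Z$. Write each as $\{u,v,w\}$ with $w\in Z$ and $c_W(u)\le c_W(v)$. By Claim~\ref{cl:double}, one of $u,v$ is outside $Z$, so Claim~\ref{cl:small} gives $c_W(u)\le z^2/m$. Adding $e_i$ to $W$ at least doubles the class of $u$, and therefore lowers $1/\sqrt{c_W(u)}$ by at least $(1-1/\sqrt2)\sqrt m/z\ge\sqrt m/(4z)$. The triples are disjoint, so the third term of $\Phi$ falls by at least $4y/(\delta z)$. Hence $y\le\delta z/4$, and each of these triples has at most two vertices in $Z$.
\end{proof}

At most $\dim W$ colors have $e_i\in W$, and each covers at most $z$ vertices of $Z$. Summing the degrees in $Z$ and applying Claim~\ref{cl:few} to the other colors gives
\[
\delta kz\le z\dim W+k\cdot\delta z/2 .
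\]
So $\delta k/2\le\dim W$, and \eqref{eq:dim} yields $k\le40\sqrt n/\delta^2$. \qed

\end{document}
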